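# Microscopic space-time correlations of non-Hermitian Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the bulk scaling limit of the eigenvalue correlation functions, at any number of distinct times, for the Ornstein–Uhlenbeck flow on complex symmetric, complex Ginibre and complex self-dual matrices. For two times the limit is an explicit transform of the form factor of the COE, CUE and CSE, respectively. These kernels had been obtained only by the replica method, and for the first and last class they were stated as conjectures. The proof uses a supersymmetric integral of fixed dimension whose limit is carried by a whole manifold.

## 1. Introduction

The local statistics of Hermitian random matrices are understood in time as well as in space. The eigenvalues of a matrix Brownian motion solve Dyson's closed equation, and their microscopic two-time correlations go back to [SA]. Non-Hermitian matrices admit no such equation, because the speed of an eigenvalue depends on its eigenvectors [BD].

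We consider the *complex symmetric*, *complex Ginibre* and *complex self-dual* Gaussian ensembles. They represent the classes AI†, A and AII†, which are expected to exhaust the local bulk statistics of non-Hermitian matrices [HKKU]. At a fixed time the Ginibre eigenvalues are determinantal. For the other two classes see [AFS] for the one-point function in AI†, [XCR] for the joint densities, and [CXLR] for a replica derivation of the pair correlation.

How do the eigenvalues decorrelate in time on the scale of their spacing? Above this scale, Bourgade, Cipolloni and Huang [BCH] proved for class A that the log-determinant converges to a Gaussian field, logarithmically correlated in the parabolic distance. On the scale of the spacing, Fyodorov and Lacroix-A-Chez-Toine [FL] computed the two-time correlation in class A by replicas. Fyodorov [F1] then found the asymptotics of the positive integer moments of characteristic polynomials in all three classes. Continuing them to zero replicas, he proposed two-time kernels for AI† and AII† as conjectures. We are not aware of a rigorous derivation in any of the three classes.

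In this paper we determine the three kernels rigorously at every point of the bulk. More generally, we prove that all correlation functions at distinct times converge, and that their limits are those of a Gaussian matrix pencil.

Technically, we adapt the idea of Cipolloni, Erdős and Schröder [CES] for the shifted real Ginibre ensemble. Using superbosonization [LSZ], they obtain an integral in which the dimension is only a parameter. They discard its irrelevant regimes through the sign of the phase, and keep the rest as a genuine integral in the limit. Our bosonic variables are the Gram matrices $v_a^*v_{a'}$ and $v_a^tv_{a'}$ of eigenvectors at different times, and the second one plays the role of their variable $1-\tau$. We introduce these variables by the Kac–Rice formula, as in [F2, AFS], and treat the fermionic variables by a duality in the spirit of [LZ, Fo, KKR, F1]. The limiting integral does not distinguish a small shift of the spectral parameter from a small Gaussian perturbation. This is what replaces the replica limit.

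### Notations and conventions

The constants $c,C>0$ are independent of the dimension and may change between lines. We write $\circ$ for the entrywise product, $\|\cdot\|_2$ for the Hilbert–Schmidt norm and $\delta_0$ for the Dirac measure on a complex vector space. For a non-degenerate Gaussian vector $g$, the expression $\mathbf E[\delta_0(g)F]$ means the density of $g$ at zero times $\mathbf E[F\mid g=0]$.

## 2. Main results

The three classes are the following spaces $\mathcal V$ of complex $n\times n$ matrices.

| $\beta$ | class | $\mathcal V$ | $n$ | $J$ | $\Delta$ | $\epsilon$ | $\kappa$ |
|---|---|---|---|---|---|---|---|
| 1 | AI† | $X^t=X$ | $N$ | identity | $\det$ | $1$ | $1/2$ |
| 2 | A | all matrices | $N$ | identity | $\det$ | $0$ | $1$ |
| 4 | AII† | $X^t=-X$ | $2N$ | symplectic unit | $\mathrm{Pf}$ | $-1$ | $1/2$ |

The *eigenvalues* of $X$ are the $N$ zeros of $\lambda\mapsto\Delta(X-\lambda J)$. For $\beta=4$ they are the eigenvalues of the self-dual matrix $J^{-1}X$, with each pair counted once.

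A *standard* Gaussian $X\in\mathcal V$ has density proportional to $e^{-\kappa\operatorname{Tr}XX^*}$. A centred circular Gaussian family $(Y_i)$ in $\mathcal V$ has *covariance* $\Sigma$ if $\mathbf E\,Y_i\otimes\overline{Y_j}=\Sigma_{ij}\,\mathbf E\,X\otimes\overline X$.

Let $X_t$ be the Ornstein–Uhlenbeck process with covariance $e^{-|t-s|/2}$. Let $\lambda_j(t)$ be the eigenvalues of $n^{-1/2}X_t$, which fill the unit disk. For $|z|<1$ and $0<t_1<\dots<t_m$ we define $\rho^z_{m,N}$ by

$$\mathbf E\prod_{a=1}^m\sum_{j=1}^N\varphi_a\Big(\sqrt N\big(\lambda_j(t_a/N)-z\big)\Big)=\int_{\mathbf C^m}\prod_a\varphi_a(\omega_a)\,\rho^z_{m,N}(\omega,t)\,\mathrm d\omega .\tag{2.1}$$

We compare this process with the pencil

$$\mathcal P(\omega,\theta):=X+N^{-1/2}(B_\theta-\omega Y).\tag{2.2}$$

Here $X,Y$ are standard, $B$ has covariance $\theta\wedge\theta'$, and the three are independent. Let $\tilde\rho_{m,N}(\omega,\theta)$ be defined as in (2.1), with the zeros of $\Delta(\mathcal P(\cdot,\theta_a))$ in place of the rescaled eigenvalues.

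We first state the general result and then its main consequence.

**Theorem 2.1.** *Let $\beta\in\{1,2,4\}$ and $m\ge1$. There is a continuous function $\rho_m^\beta$ on $\mathbf C^m\times\{0<\theta_1<\dots<\theta_m\}$ such that, for every $|z|<1$ and with $\delta:=1-|z|^2$,*

$$\lim_{N\to\infty}\rho^z_{m,N}(\omega,t)=\lim_{N\to\infty}\tilde\rho_{m,N}(\omega,\delta t)=\rho^\beta_m(\omega,\delta t)$$

*locally uniformly in $(\omega,t)$. The limit is given by (3.7) and (3.22) in terms of an integral whose dimension depends only on $m$ and $\beta$.*

Recall the form factors of the circular ensembles: $S_2(\tau)=\tau\wedge1$ and

$$S_1(\tau)=\begin{cases}2\tau-\tau\log(1+2\tau),&\tau\le1,\\[2pt]2-\tau\log\frac{2\tau+1}{2\tau-1},&\tau\ge1,\end{cases}\qquad S_4(\tau)=\begin{cases}\frac\tau2-\frac\tau4\log|1-\tau|,&\tau\le2,\\[2pt]1,&\tau\ge2.\end{cases}$$

Set $\widehat S_\beta(u):=\int_0^\infty S_\beta(\tau)e^{-u\tau}\,\mathrm d\tau$.

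**Corollary 2.2.** *We have $\rho_1^\beta=1/\pi$. With $x:=|\omega_1-\omega_2|^2$ and $\theta:=\delta(t_2-t_1)>0$,*

$$\lim_{N\to\infty}\rho^z_{2,N}(\omega,t)=\frac1{\pi^2}\Big(1+\frac{\partial^2}{\partial x^2}\Big[x^2\,\widehat S_\beta(x+\theta)\Big]\Big).\tag{2.3}$$

*The covariance of the numbers of eigenvalues in the disk $|\lambda-z|<RN^{-1/2}$ at the times $t_1/N$ and $t_2/N$ converges to*

$$2R^4\int_0^\infty S_\beta(\tau)\,e^{-\tau(\theta+2R^2)}\big[I_0(2\tau R^2)-I_1(2\tau R^2)\big]\,\mathrm d\tau,\tag{2.4}$$

*where $I_0,I_1$ are the modified Bessel functions.*

**Remark 2.3.** For $\beta=2$ we have $\widehat S_2(u)=(1-e^{-u})/u^2$, and (2.3) tends to Ginibre's $\pi^{-2}(1-e^{-x})$ as $\theta\to0$ with $x>0$. For $x\sim\theta\ll1$ the leading term of (2.3) is $2\theta^2\pi^{-2}(x+\theta)^{-3}$ in all three classes.

**Remark 2.4.** Our results do not cover coinciding times, the spectral edge or non-Gaussian entries. We use nothing from [FL, F1, CXLR], and we have not compared (2.3) with their formulas term by term. The idea that the Hermitian pair correlation governs the non-Hermitian one is due to [CXLR].

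## 3. Derivation of the $m$-point function

Let $M_a(\omega_a)\in\mathcal V$, $a\in[m]$, be Gaussian matrices that are affine in $\omega_a$ and have a joint density given their slopes. By the area formula, the joint intensity of the zeros of the $\Delta(M_a)$ is

$$\mathbf E\prod_a\delta_0\big(\Delta(M_a)\big)\,\big|\partial_{\omega_a}\Delta(M_a)\big|^2 .\tag{3.1}$$

Put $\iota:=n/N$, and let $\mathrm dv$ be the uniform probability measure on the unit sphere of $\mathbf C^n$. For $\beta=4$ we understand $\delta_0(Mv)$ on the hyperplane $\{y:v^ty=0\}$. The next lemma is proved in Appendix A.

**Lemma 3.1.** *As measures on $\mathcal V$,*

$$\delta_0(\Delta(M))=\frac{\pi^{n-\iota}}{(n-1)!}\,\mathcal G(M)\int\delta_0(Mv)\,\mathrm dv,\tag{3.2}$$

*where $\mathcal G=1$ for $\beta=1,2$, and $\mathcal G(M)=\mathbf E|\partial_s\Delta(M+sY)|^2_{s=0}$ with $Y$ standard for $\beta=4$.*

We obtain the derivatives from a generating function. It involves $m$ labels $a$ and $p:=\iota m$ further labels $b$. The index $i$ runs over both kinds. Set $z_0:=\sqrt n\,z$, $q:=\sqrt{\delta n}$ and

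$$M_i:=X-(z_0+w_i)J+n^{-1/2}Y_i,\qquad D_{ij}:=w_i\overline{w_j}+\delta\,\Sigma_{ij},\tag{3.3}$$

where $X$ is standard and $(Y_i)$ is independent of $X$ with covariance $\Sigma$. Define

$$Z_n:=\Big(\frac{\pi^n}{(n-1)!}\Big)^{m}q^{2(p-m)}\,e^{2\Re[\bar z_0(\sum_aw_a-\iota^{-1}\sum_bw_b)]}\int\mathbf E\Big[\prod_a\delta_0(M_av_a)\prod_b|\Delta(M_b)|^2\Big]\prod_a\mathrm dv_a .\tag{3.4}$$

The limit of $Z_n$ is built from the following objects. Let $\gamma>0$ be a Hermitian $m\times m$ matrix with unit diagonal, and let $T:=\gamma^{1/2}$ have columns $T_a$. Define $m\times m$ matrices $H_{bb'}$ by

$$T_a^*H_{bb'}T_{a'}=\gamma_{aa'}\,\overline{(D_{bb'}-D_{ba'}-D_{ab'}+D_{aa'})}.\tag{3.5}$$

Let $U$ be Haar distributed on $Sp(p)$, $U(p)$, $O(p)$ for $\beta=1,2,4$, written as a complex matrix of size $p':=m/\kappa$. For $\beta=1$ every label $b$ is thus repeated twice. For $m\times m$ matrices $A_b=\epsilon A_b^t$ put $A:=\bigo_bA_b$, the block diagonal matrix with blocks $A_b$. Let $U\circ H$ be the matrix with blocks $U_{bb'}H_{bb'}$. Set

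$$\mathcal R:=U^*\circ H\quad(\beta=2),\qquad\mathcal R:=\begin{pmatrix}A&-U\circ\overline H\\U^*\circ H&A^*\end{pmatrix}\quad(\beta=1,4).$$

We write $\operatorname{Det}=\det$ for $\beta=2$. For $\beta=1,4$ we write $\operatorname{Det}$ for the polynomial square root of the determinant given by the Pfaffian (see Appendix A). Finally,

$$\mathcal J(A,H):=\Big|\mathbf E_U\Big[(\det U)^m\exp\Big(\kappa\sum_{b,b'}D_{bb'}|U_{bb'}|^2\Big)\operatorname{Det}\mathcal R\Big]\Big|,\tag{3.6}$$

$$\mathcal I(D):=c_{m,\beta}\int\mathrm d\gamma\;e^{-\operatorname{Tr}(\overline D\circ\gamma)\gamma^{-1}}\times\begin{cases}(\det\gamma)^{-m}\mathcal J(H),&\beta=2,\\[3pt]\displaystyle\int\mathrm d\chi\;\mathbf E\Big[\prod_a\delta_0\big((\chi+u_a)T_a\big)\,\mathcal J\big((\chi+u_b)_b,H\big)\Big],&\beta=1,4.\end{cases}\tag{3.7}$$

Here $\mathrm d\gamma$ is the Lebesgue measure on the off-diagonal entries, and in the exponent $D$ is restricted to the labels $a$. The matrix $\chi=\epsilon\chi^t$ is $m\times m$, and $(u_i)$ is a Gaussian family of such matrices with covariance $D$. The constant $c_{m,\beta}>0$ depends only on $m$ and $\beta$.

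**Proposition 3.2.** *Fix $|z|<1$. Let $w$ and $\Sigma$ converge as $n\to\infty$, and assume that the limit of $(\Sigma_{aa'})_{a,a'\in[m]}$ is positive definite. Then $Z_n\to\mathcal I(D)$, where $D$ is the limit of the matrix in (3.3).*

The point of the proposition is that $z$, $w$ and $\Sigma$ enter the limit only through $D$.

### 3.1. Choice of the integration variables

Write $(v_1,\dots,v_m)=VT$. The Gram matrix $\gamma=T^2$ has density $(c+o(1))\,n^{m(m-1)/2}(\det\gamma)^{n-m}$, and $V$ is an independent Haar isometry. Complete $V$ to a unitary matrix $(V,V_\perp)$ and split $M\in\mathcal V$ into the blocks

$$M^{(0)}=V^tMV,\qquad M^{(1)}=V_\perp^tMV,\qquad M^{(2)}=V_\perp^tMV_\perp\qquad(\beta=1,4).$$

For $\beta=2$ block 0 is absent, $M^{(1)}=MV$ and $M^{(2)}=MV_\perp$. This change of basis preserves $|\Delta|$. The blocks of a standard Gaussian matrix are independent, and block 1 has i.i.d. entries. We denote its number of rows by $n_1$.

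The blocks of $J$ are $\Xi:=J^{(0)}$, $k:=J^{(1)}$ and $f:=J^{(2)}$, with $\Xi:=0$ for $\beta=2$. Since $J$ is unitary,

$$k^*k=1-\Xi^*\Xi,\qquad ff^*=1-kk^*,\qquad\|f^*k\|\le\|\Xi\|.\tag{3.8}$$

For $\beta=1,4$ the matrix $\Xi$ has $d:=m(m+\epsilon)/2$ complex coordinates and density

$$(c+o(1))\,n^d\det(1-\Xi^*\Xi)^{(n-2m-\epsilon)/2}.\tag{3.9}$$

This is the real, respectively quaternionic, Wishart density conditioned on $V^*V=1$; compare [FM].

We put $\xi:=q\Xi$, $A_b:=qM_b^{(0)}$ and $h_b:=M_b^{(1)}$. The constraints $M_av_a=0$ read $M_a^{(0)}T_a=0$ and $M_a^{(1)}T_a=0$, so they do not involve block 2. Hence the integral in (3.4) equals

$$\int\mathrm d\gamma\,\mathrm d\xi\;\mathcal W_n(\gamma,\xi)\,\mathbf E_{\gamma,\xi}\,\mathcal F,\qquad\mathcal F:=\mathbf E^{(2)}\prod_b|\Delta(M_b)|^2.\tag{3.10}$$

Here $\mathbf E^{(2)}$ averages over block 2, and $\mathbf E_{\gamma,\xi}$ is the expectation given $\gamma,\xi$ and the constraints. The weight $\mathcal W_n$ is the density of $(\gamma,\xi)$ times the Gaussian densities $\pi_0$ and $\pi_1$ of the two groups of constraints at zero. For $\beta=2$ there is no $\xi$ and no $\pi_0$. All estimates below are uniform in $V$ given $\Xi$.

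Let

$$\Omega:=\operatorname{diag}(w_a),\quad\widehat\Omega:=T\Omega T^{-1},\quad K:=\overline\Sigma\circ\gamma,\quad\Lambda:=n^{-1}T^{-1}KT^{-1},\quad P:=(1+\Lambda)^{-1}.$$

By Schur's product theorem, $c\le K\le C$. The matrix with columns $M_a^{(1)}T_a$ has mean $-kT(z_0+\Omega)$ and independent rows with covariance $\gamma+K/n$. Therefore

$$\pi_1=\pi^{-mn_1}(\det\gamma)^{-n_1}\det(1+\Lambda)^{-n_1}\exp\Big(-\operatorname{Tr}k^*k\,(z_0+\widehat\Omega)P(z_0+\widehat\Omega)^*\Big).\tag{3.11}$$

On the constraint set we have, for $j=0,1$,

$$M_b^{(j)}T_a=\big[(w_a-w_b)J^{(j)}+n^{-1/2}(Y_b-Y_a)^{(j)}\big]T_a .\tag{3.12}$$

The size of $\mathcal W_n$ will be

$$\mathcal N_B:=\pi^{-mn}n^{m(m-1)/2}e^{-m|z_0|^2-2\Re\bar z_0\sum_aw_a}\times\begin{cases}1,&\beta=2,\\n^{m(m-1)/2}\delta^{-m(1+\epsilon)/2},&\beta=1,4.\end{cases}$$

### 3.2. The regime of nearly singular $\gamma$ or large $\xi$

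Let $\gamma_*$ be the smallest eigenvalue of $\gamma$, and let $\mathcal H:=\max_b(\|A_b\|+\|h_b\|)$.

**Lemma 3.3.** *For every $L\geq1$ and all sufficiently large $n$,*

$$\mathcal W_n(\gamma,\xi)\le C_L\,\mathcal N_B\,\gamma_*^L\,e^{-\|\xi\|_2^2/4},\qquad\big(\mathbf E_{\gamma,\xi}\mathcal H^L\big)^{1/L}\le C_L\,\gamma_*^{-1/2}(1+\|\xi\|).\tag{3.13}$$

*Proof.* We first bound $\pi_0$. The vector $(M_a^{(0)}T_a)_a$ lives in a space of dimension $d':=d+m(m-1)/2$. The contribution of $X$ to its covariance has $d$ eigenvalues that are at least $c\gamma_*$. The contribution of the $Y_a$ is at least $c/n$ on the whole space, because $\Sigma\ge c$ on the labels $a$ and $|T_a|=1$. So the covariance has determinant at least $c\gamma_*^dn^{-m(m-1)/2}$.

The covariance is also at most twice the one obtained by giving block 0 i.i.d. entries. Computing the latter as in (3.11) gives

$$\pi_0\le Cn^{m(m-1)/2}\gamma_*^{-d}\exp\Big(-\tfrac12\operatorname{Tr}\Xi^*\Xi\,(z_0+\widehat\Omega)P(z_0+\widehat\Omega)^*\Big).$$

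By (3.8), the exponents in this bound and in (3.11) add up to $-\mathcal E$, where

$$\mathcal E:=\operatorname{Tr}\Theta(z_0+\widehat\Omega)P(z_0+\widehat\Omega)^*,\qquad\Theta:=1-\tfrac12\Xi^*\Xi .$$

We expand $\|\Theta^{1/2}(z_0+\widehat\Omega)P^{1/2}-z_0\Theta^{-1/2}P^{1/2}\|_2^2\ge0$ and use $P\le1$. This yields

$$\mathcal E\ge|z_0|^2\operatorname{Tr}P+2\Re\big[\bar z_0\operatorname{Tr}\widehat\Omega P\big]-|z_0|^2\operatorname{Tr}(\Theta^{-1}-1).$$

Put $\vartheta:=\operatorname{Tr}(1-P)=\operatorname{Tr}K(n\gamma+K)^{-1}$. Then $\vartheta\le\log\det(1+\Lambda)$, and

$$|\operatorname{Tr}\widehat\Omega(1-P)|=|\operatorname{Tr}K\Omega(n\gamma+K)^{-1}|\le C\vartheta .$$

Since $2y/(2-y)\le-\log(1-y)$ on $[0,1)$, we also have $\operatorname{Tr}(\Theta^{-1}-1)\le-\frac12\log\det(1-\Xi^*\Xi)$. Thus

$$e^{-\mathcal E}\le e^{-m|z_0|^2-2\Re\bar z_0\sum_aw_a}\det(1+\Lambda)^{|z_0|^2+C\sqrt n}\det(1-\Xi^*\Xi)^{-|z_0|^2/2}.$$

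Now use $n-|z_0|^2=\delta n$ together with (3.9) and (3.11). For large $n$,

$$\mathcal W_n\le C\,\mathcal N_B\,\gamma_*^{-C}\det(1+\Lambda)^{-\delta n/2}\det(1-\Xi^*\Xi)^{\delta n/4}.$$

The first claim follows, because $\det(1+\Lambda)\ge1+c/(n\gamma_*)$.

For the second claim, write block $j\in\{0,1\}$ of $(X,(Y_i))$ as a linear image of a standard Gaussian vector. The constraints restrict this vector to an affine subspace. Its conditional law is that of the point of minimal norm plus a projected standard Gaussian vector.

The choice $X^{(j)}=z_0J^{(j)}$, $Y_a^{(j)}=\sqrt n\,w_aJ^{(j)}$ satisfies the constraints. It corresponds to a point of norm at most $C\sqrt n\,\|J^{(j)}\|$. Hence $\|Y_i^{(1)}\|=O(\sqrt n)$ and $\|Y_i^{(0)}\|=O(1+\|\xi\|)$ in every conditional $L^r$-norm. We conclude by (3.12) and $\|T^{-1}\|=\gamma_*^{-1/2}$. $\square$

### 3.3. The regime where $\gamma^{-1}$ and $\xi$ are bounded

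**Lemma 3.4.** *Fix $\gamma$ and $\xi$, and let $n\to\infty$.*

*(i) In conditional probability,*

$$q^2h_b^*\big(n-|z_0|^2kk^*\big)^{-1}h_{b'}\to H_{bb'},\qquad\text{and for }\beta=1,4\text{ also}\quad h_b^tf^*h_b\to0 .\tag{3.14}$$

*(ii) For $\beta=2$ we have $\mathcal W_n/\mathcal N_B\to c\,(\det\gamma)^{-m}e^{-\operatorname{Tr}(\overline D\circ\gamma)\gamma^{-1}}$. For $\beta=1,4$ and bounded continuous $\varphi$,*

$$\frac{\mathcal W_n}{\mathcal N_B}\mathbf E_{\gamma,\xi}\varphi\big((A_b)_b\big)\to c\,e^{-\operatorname{Tr}(\overline D\circ\gamma)\gamma^{-1}-\|\xi\|_2^2/2}\int\mathrm d\chi\;\mathbf E\Big[\prod_a\delta_0\big((\chi+u_a)T_a\big)\varphi\big((\chi+u_b)_b\big)\Big],$$

*where $u_i:=-w_i\xi+\sqrt\delta\,Y_i^{(0)}$. The constants $c$ depend only on $m$ and $\beta$.*

*Proof.* (i) The covariance between $Y_i^{(1)}$ and the constraints is $O(n^{-1/2})$, and the constraints have mean $kT(z_0+\Omega)$ up to sign. So after conditioning the rows of $(Y_i^{(1)})_i$ are still independent, and their covariance changes by $O(1/n)$. Each $Y_i^{(1)}$ acquires a mean equal to $k$ times a bounded $m\times m$ matrix.

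By (3.12), $h_bT_a$ is therefore $(w_a-w_b)kT_a+o(1)$ plus $n^{-1/2}$ times a centred circular Gaussian vector with i.i.d. entries. Since $k^*k\to1$,

$$q^2(n-|z_0|^2kk^*)^{-1}=\delta(1-kk^*)+kk^*+o(1).$$

Thus the component along $k$ has weight one and the Gaussian component has weight $\delta$. The law of large numbers gives (3.5). The second limit follows from $f^*k\to0$, $f^t=\epsilon f$ and circularity.

(ii) We have $\det(1+\Lambda)^{-n_1}\to e^{-\operatorname{Tr}K\gamma^{-1}}$. The trace in (3.11) equals

$$m|z_0|^2+2\Re\bar z_0\sum_aw_a+\operatorname{Tr}\Omega^*\gamma\Omega\gamma^{-1}-|z|^2\operatorname{Tr}K\gamma^{-1}-|z_0|^2\|\Xi\|_2^2+o(1).$$

Since $\Omega^*\gamma\Omega+\delta K=\overline D\circ\gamma$, this proves the claim for $\beta=2$.

For $\beta=1,4$ substitute $\chi:=q(X^{(0)}-z_0\Xi)$, so that $qM_i^{(0)}=\chi+u_i$. The density of $\chi$ is $c\,q^{-2d}\exp(-\frac12\|z_0\Xi+\chi/q\|_2^2)$. On the constraint set $\chi$ is determined by $\chi T_a=-u_aT_a$, so dominated convergence lets us drop $\chi/q$ from this exponent. Together with (3.9) and (3.11), the terms quadratic in $\Xi$ add up to

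$$\Big(-\tfrac12|z_0|^2-\tfrac n2+|z_0|^2\Big)\|\Xi\|_2^2=-\tfrac12\|\xi\|_2^2 .$$

The two rescalings, the Dirac measures and (3.9) produce the factor $q^{-4d}q^{2d'}n^d=n^{m(m-1)/2}\delta^{-m(1+\epsilon)/2}$. $\square$

Under the weight $e^{-\|\xi\|_2^2/2}$ the matrix $\xi$ is standard Gaussian. Hence, after the $\xi$-integration, the family $(u_i)$ has covariance $D$.

### 3.4. The fermionic integral

Let $Q$ be a $p\times p$ quaternionic, complex or real matrix for $\beta=1,2,4$. We write it as a complex $p'\times p'$ matrix and give it density proportional to $e^{-\kappa\operatorname{Tr}QQ^*}$. With $g_{bb'}:=(1+\Sigma_{bb'}/n)^{1/2}$ put $Q_1:=g\circ Q$ and $Q_2:=g^t\circ Q^*$.

Let $\widehat M$ be block diagonal with blocks $\mathbf E^{(2)}M_b$, written in the new basis. Let $\Pi_1,\Pi_2$ project onto the rows and the columns of block 2. In Appendix A we prove the duality

$$\mathcal F=\mathbf E_Q\operatorname{Det}\mathcal M,\qquad\mathcal M:=\begin{pmatrix}\widehat M&-Q_1\otimes\Pi_1\\Q_2\otimes\Pi_2&\widehat M^*\end{pmatrix}.\tag{3.15}$$

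By (3.8), the singular values of $f$ consist of $n_2:=n_1-m$ ones and, for $\beta=1,4$, the singular values of $\Xi$. Let $d_W:=p+2p(p-1)/\beta$ and

$$\mathcal N_F:=n^{mn_2+d_W/2}\,q^{(4/\beta-2)p}\,e^{-mn+m|z_0|^2+(2/\iota)\Re\bar z_0\sum_bw_b}.$$

**Lemma 3.5.** *We have $\mathcal F\le C\mathcal N_F(1+\mathcal H)^C$ uniformly in $V$. Suppose in addition that $\Xi\to0$, that $\mathcal H$ stays bounded, that the $A_b$ converge and that (3.14) holds. Then $\mathcal F/\mathcal N_F\to c\,\mathcal J(A,H)$, where $c>0$ depends only on $m$ and $\beta$.*

*Proof.* As a function of $(A_b,h_b)_b$, $\mathcal F$ is a polynomial of bounded degree. Such a polynomial is bounded by $C(1+\mathcal H)^C$ times its supremum on $\{\mathcal H\le1\}$. So we may assume throughout that $\mathcal H$ is bounded.

*Step 1: the tails.* Let $\sigma_j^2$, $j\le p'$, be the eigenvalues of $|z_0|^2+QQ^*$. Let $\mathcal M_\circ$ arise from $\mathcal M$ by replacing $Q_1,Q_2,\Pi_1,\Pi_2$ with $Q,Q^*,1,1$, and every block of $\widehat M$ with $-z_0J$ in the new basis. The singular values of $\mathcal M_\circ$ are the $\sigma_j$, each repeated $2n$ times.

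The difference $\mathcal M-\mathcal M_\circ$ is the sum of a matrix of norm $O(1+\|Q\|/n)$ and a matrix of bounded rank and norm $O(\sqrt n+\|Q\|)$. Its trace norm is thus $O(n+\|Q\|)$. Applying $\log y\le y-1$ to the singular values of $\mathcal M/\sqrt n$ gives

$$e^{-\operatorname{Tr}QQ^*}|\det\mathcal M|\le\big(n^ne^{-n+|z_0|^2}\big)^{p'}\exp\Big(-\sum_j(\sigma_j-\sqrt n)^2+C\sqrt n+C\|Q\|/\sqrt n\Big).$$

We raise this to the power $\kappa$ and use $\kappa p'=m$. The region $\max_j|\sigma_j-\sqrt n|>n^{1/3}$ then contributes at most $\mathcal N_Fe^{-cn^{2/3}}$.

In the remaining region we write

$$Q=(q^2+\sqrt n\,W)^{1/2}U,\qquad\|W\|\le3n^{1/3}.$$

Here $W$ is Hermitian over the same field as $Q$ and has $d_W$ real coordinates. By homogeneity of the polar decomposition,

$$\mathrm dQ=(c+o(1))\,n^{d_W/2}q^{(4/\beta-2)p}\,\mathrm dW\,\mathrm dU .\tag{3.16}$$

*Step 2: the Schur complement.* Let $\mathcal M_\perp$ be the submatrix of $\mathcal M$ belonging to block 2, and put $\Omega':=\operatorname{diag}(w_b)$. Bringing $f$ to its singular value normal form (Takagi or Youla for $\beta=1,4$), we obtain

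$$\operatorname{Det}\mathcal M_\perp=\pm\,\mathfrak d^{\kappa n_2}\,\mathfrak s,\qquad\mathfrak d:=\det\begin{pmatrix}z_0+\Omega'&-Q_1\\Q_2&\bar z_0+\overline{\Omega'}\end{pmatrix}.\tag{3.17}$$

The sign does not depend on $Q$. For $\beta=1$ we take the root of $\mathfrak d$ that is positive when $\Omega'=0$ and $g=1$, while for $\beta=4$ the number $n_2$ is even. The factor $\mathfrak s$ comes from the remaining $m$ rows of $f$. It is $O(q^{mp'})$, and it equals $(\det Q_1)^m$ when $\Xi=0$. Hence $q^{-mp'}\mathfrak s\to(\det U)^m$ as $\Xi\to0$.

Uniformly in $V$ we have $\|\mathcal M_\perp^{-1}\|\le Cn^{-1/2}$. With $G_1:=(q^2+|z_0|^2ff^*)^{-1}$ and $G_2:=(q^2+|z_0|^2f^*f)^{-1}$,

$$\mathcal M_\perp^{-1}=\begin{pmatrix}-\bar z_0\otimes f^*G_1&qU\otimes G_2\\-qU^*\otimes G_1&-z_0\otimes fG_2\end{pmatrix}+o(n^{-1/2}).$$

Note that $G_1=(n-|z_0|^2kk^*)^{-1}$. For $\beta=1,4$ we also have $G_2=\overline{G_1}$.

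Consequently $q$ times the Schur complement of $\mathcal M_\perp$ in $\mathcal M$ is bounded. Under the additional assumptions it converges to $\mathcal R$. Indeed, the terms containing $U$ converge by the first limit in (3.14). For $\beta=1,4$ the corrections $q\bar z_0h_b^tf^*G_1h_b$ to $A_b$ vanish by the second limit and $f^*k\to0$. So $\operatorname{Det}$ of the Schur complement is $q^{-mp'}(\operatorname{Det}\mathcal R+o(1))$, and this power of $q$ cancels the one in $\mathfrak s$.

*Step 3: the phase.* We expand $\log\mathfrak d$ around $\Omega'=0$, $g=1$. At that point the matrix in (3.17) has determinant $\det(n+\sqrt nW)$ and inverse

$$\begin{pmatrix}\bar z_0R_1&QR_2\\-Q^*R_1&z_0R_2\end{pmatrix},\qquad R_1=(n+\sqrt nW)^{-1},\quad R_2=U^*R_1U .$$

For fixed $W$, expansion to second order gives

$$\begin{aligned}n_2\log\mathfrak d-\operatorname{Tr}QQ^*={}&p'(n_2\log n-q^2)+2\Re\bar z_0\operatorname{Tr}\Omega'-\tfrac12\operatorname{Tr}W^2-\operatorname{Tr}W\big(\bar z\Omega'+zU\overline{\Omega'}U^*\big)\\&-\Re\,\bar z^2\operatorname{Tr}\Omega'^2+\delta\operatorname{Tr}\Omega'U\overline{\Omega'}U^*+\delta\sum_{b,b'}\Sigma_{bb'}|U_{bb'}|^2+o(1).\end{aligned}\tag{3.18}$$

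The same expansion gives a uniform bound on $\|W\|\le3n^{1/3}$. After subtracting the first two terms on the right, the real part is at most $C-c\operatorname{Tr}W^2$. With Steps 1 and 2 this proves the upper bound and justifies dominated convergence.

We multiply (3.18) by $\kappa$, exponentiate and integrate over $W$. This replaces the two terms containing $W$ by

$$\tfrac12\operatorname{Tr}\big(\bar z\Omega'+zU\overline{\Omega'}U^*\big)^2=\Re\,\bar z^2\operatorname{Tr}\Omega'^2+|z|^2\operatorname{Tr}\Omega'U\overline{\Omega'}U^* .\tag{3.19}$$

Since $|z|^2+\delta=1$, what remains is

$$\sum_{b,b'}\big(w_b\overline{w_{b'}}+\delta\Sigma_{bb'}\big)|U_{bb'}|^2=\sum_{b,b'}D_{bb'}|U_{bb'}|^2 .$$

The prefactors combine to $\mathcal N_F$. The undetermined sign is fixed by $\mathcal F\ge0$, which explains the absolute value in (3.6). $\square$

### 3.5. Proof of Theorem 2.1

*Proof of Proposition 3.2.* By Lemmas 3.4 and 3.5 and the moment bound in (3.13), the integrand in (3.10) divided by $\mathcal N_B\mathcal N_F$ converges for each $(\gamma,\xi)$. By Lemmas 3.3 and 3.5 it is bounded by $Ce^{-\|\xi\|_2^2/8}$, and $\gamma$ ranges over a bounded set. So the integral converges to a constant multiple of (3.7).

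It remains to multiply $\mathcal N_B\mathcal N_F$ by the prefactor in (3.4). The exponentials containing $z_0$ cancel. By Stirling's formula and the table in Appendix B, so do all powers of $n$ and $\delta$. The product tends to a positive constant depending only on $m$ and $\beta$. $\square$

*Proof of Theorem 2.1.* Let $(\omega,t)$ run through a convergent sequence of admissible parameters. As a process, $X_t$ has the law of $e^{-t/2}(X+B_{e^t-1})$. So the rescaled eigenvalues at time $t_a/N$ are the zeros of $\Delta(M_a(\cdot))$ with

$$M_a(\omega)=X-e^{t_a/2N}(z_0+\sqrt\iota\,\omega)J+n^{-1/2}Y_a,\qquad\Sigma_{aa'}=n\big(e^{(t_a\wedge t_{a'})/N}-1\big).\tag{3.20}$$

At $\omega=\omega_a$ this has the form (3.3), with $w_a\to\sqrt\iota\,\omega_a$ and $\Sigma_{aa'}\to\iota\,(t_a\wedge t_{a'})$. The latter matrix is positive definite because the times are distinct.

The pencil $M_a(\omega)=\mathcal P(\omega,\delta t_a)$ also has the form (3.3). In that case the reference point is the origin, all $w_i$ vanish, and $D=\Sigma$. In both models

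$$D_{aa'}\to\iota\big(\omega_a\overline{\omega_{a'}}+\delta\,(t_a\wedge t_{a'})\big).\tag{3.21}$$

Given $s\in\mathbf C^p$, attach to each $a$ a label $b$ with $M_b:=M_a(\omega_a+s_b)$. For $\beta=4$ attach a second label $b'$ with $M_{b'}:=M_a(\omega_a)+s_{b'}q^{-1}Y'_a$. Here the $Y_a'$ are new independent standard matrices, and $q$ is that of the model in question. The full matrix $D$ then has the same limit $D(s)$ in both models. By Proposition 3.2, $Z_n(s)\to\mathcal I(D(s))$ in both models, locally uniformly in $s$.

We distribute the exponential prefactor in (3.4) among the labels $b$. Then $Z_n(s)$ is the integral of $\prod_b|F_b(s_b)|^2$ against a positive measure. Each $F_b$ is entire, equal to $\Delta(M_b)$ times an exponential that is one at $s_b=0$. Moreover $F_b(0)=0$, because $M_av_a=0$.

Let $\Psi_n(r)$ be the average of $Z_n(s)$ over the torus $|s_b|=r$. By Parseval's identity it is a power series in $r^2$ with non-negative coefficients, starting with a term $\alpha_nr^{2p}$. By (3.1) and (3.2), the $m$-point function of the model is $\pi^{-p}\alpha_n$. For $\beta=4$, the factor $q^{2(p-m)}$ in (3.4) compensates the factors $q^{-1}$ in $M_{b'}$.

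For $r\le1$ we have $0\le r^{-2p}\Psi_n(r)-\alpha_n\le r^2\Psi_n(1)$. Letting first $n\to\infty$ and then $r\to0$, we find that in both models the $m$-point function converges to

$$\rho_m^\beta(\omega,\delta t):=\pi^{-p}\lim_{r\downarrow0}r^{-2p}\int_{[0,2\pi]^p}\mathcal I\Big(D\big(re^{\mathrm i\phi_1},\dots,re^{\mathrm i\phi_p}\big)\Big)\frac{\mathrm d\phi}{(2\pi)^p}.\tag{3.22}$$

Convergence along every convergent sequence of parameters implies local uniform convergence and continuity of the limit. $\square$

### 3.6. The case of two times

By Theorem 2.1 it suffices to compute the limit for the pencil. There the covariance of the log-determinants is known exactly. Let $S_{\beta,N}(l):=\mathbf E|\sum_{j=1}^Ne^{\mathrm il\phi_j}|^2$, where the angles $\phi_j$ follow the circular $\beta$-ensemble.

**Lemma 3.6.** *Let $X,X'\in\mathcal V$ be standard and jointly Gaussian with correlation coefficient $\varrho$, $|\varrho|<1$. Then*

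$$\operatorname{Cov}\big(\log|\Delta(X)|^2,\log|\Delta(X')|^2\big)=\sum_{l\ge1}\frac{|\varrho|^{2l}}{l^2}S_{\beta,N}(l).\tag{3.23}$$

The proof is in Appendix A.

*Proof of Corollary 2.2.* Put $\theta_a:=\delta t_a$ and $L_a:=\log|\Delta(\mathcal P(\omega_a,\theta_a))|^2$. The counting measure of the zeros is $\pi^{-1}\partial_a\bar\partial_aL_a$.

The matrix $\mathcal P(\omega_a,\theta_a)$ is a standard one multiplied by $(1+(|\omega_a|^2+\theta_a)/N)^{1/2}$. So, up to an additive constant,

$$\mathbf EL_a=N\log\big(1+(|\omega_a|^2+\theta_a)/N\big)\to|\omega_a|^2+\theta_a .$$

This gives $\rho^\beta_1=1/\pi$.

The correlation coefficient of the two matrices satisfies $-N\log|\varrho|^2\to x+\theta$. We subtract from (3.23) the constant $\sum_lS_{\beta,N}(l)/l^2$ and read the result as a Riemann sum in $\tau=l/N$. By Appendix B and dominated convergence, it converges locally uniformly to $\Phi(x+\theta)$, where

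$$\Phi(u):=\int_0^\infty\frac{e^{-u\tau}-1}{\tau^2}S_\beta(\tau)\,\mathrm d\tau,\qquad\Phi''=\widehat S_\beta .$$

Hence, in the sense of distributions,

$$\tilde\rho_{2,N}\to\pi^{-2}\big(1+\partial_1\bar\partial_1\partial_2\bar\partial_2\,\Phi(x+\theta)\big).\tag{3.24}$$

On a function $F$ of $x=|\omega_1-\omega_2|^2$ each $\partial_a\bar\partial_a$ acts as $F\mapsto(xF')'$. Their product therefore acts as $F\mapsto(x^2F'')''$. The right side of (3.24) is continuous, so it equals $\rho_2^\beta$. This proves (2.3).

For (2.4) we integrate the second term of (3.24) over the two disks. By Green's formula, $\pi^{-1}\int_{|\omega|<R}\partial\bar\partial F$ is $\frac R2\partial_R$ applied to the circular average of $F$. The average of $e^{-\tau x}$ over circles of radii $R_1,R_2$ is $e^{-\tau(R_1^2+R_2^2)}I_0(2\tau R_1R_2)$. At $R_1=R_2=R$, its mixed derivative is $8\tau^2R^2e^{-2\tau R^2}(I_0-I_1)(2\tau R^2)$. This gives (2.4). $\square$

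## Appendix A. Additional technical results

*Proof of Lemma 3.1.* Neither side charges the matrices of corank larger than $\iota$. So we may work near a matrix of corank $\iota$. Let $s$ be the smallest singular value of $M$, which has multiplicity $\iota$. Write $|\Delta(M)|=s\,\varpi$. Then $\varpi^\iota$ is the product of the other $n-\iota$ singular values, and these are locally bounded below.

Approximate $\delta_0(Mv)$ by $(\pi\eta^2)^{-(n-\iota+1)}e^{-|Mv|^2/\eta^2}$ with $\eta\downarrow0$. Any $n-\iota$ coordinates of $v$ have joint density $(n-1)!/\pi^{n-\iota}$ at zero. Integrating over $v$ therefore gives, to leading order,

$$\frac{(n-1)!}{\pi^{n-\iota}}\,\varpi^{-2\iota}\,\frac{e^{-s^2/\eta^2}}{\pi\eta^2}.$$

The last factor converges to $\varpi^2\delta_0(\Delta(M))$. It remains to check that $\mathcal G(M)=\varpi^2$ when $\beta=4$ and $s=0$. This is seen by writing $M=0_{2\times2}\oplus M'$ in a suitable basis. $\square$

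*Proof of (3.15).* Represent $\Delta(M_b)$ and $\overline{\Delta(M_b)}$ by Gaussian Berezin integrals over vectors $\psi_b$ and $\psi_b'$. Up to signs that do not depend on $M_b$, we may use the exponents

- $\bar\psi_b^tM_b\psi_b$ and $\bar\psi_b'^tM_b^*\psi_b'$ for $\beta=2$;
- $\frac12\psi_b^tM_b\psi_b$ and $\frac12\psi_b'^tM_b^*\psi_b'$ for $\beta=4$;
- $\psi_{b1}^tM_b\psi_{b2}$ and $-\psi_{b1}'^tM_b^*\psi_{b2}'$ for $\beta=1$.

The blocks $M_b^{(2)}$ have covariance $g_{bb'}^2$. Averaging over them produces $\exp\sum_{b,b'}g_{bb'}^2\mathcal Q_{bb'}$, where $\mathcal Q_{bb'}$ is, respectively,

$$-(\bar\psi_b\cdot\psi'_{b'})(\bar\psi'_{b'}\cdot\psi_b),\qquad\tfrac12(\psi_b\cdot\psi'_{b'})^2,\qquad\det\big(\psi_{b\mu}\cdot\psi'_{b'\nu}\big)_{\mu,\nu=1,2}.$$

The products run over the indices of block 2. These three terms are linearized by a complex, a real and a quaternionic Gaussian variable $Q_{bb'}$, respectively.

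The Berezin integral then equals $\det\mathcal M$ for $\beta=2$ and $\pm\operatorname{Pf}\mathcal M$ for $\beta=4$. For $\beta=1$, let $j$ be the $2\times2$ symplectic unit acting on the repeated labels. After the measure-preserving change $Q\to jQ$, the integral equals $\pm\operatorname{Pf}(\operatorname{diag}(j,-j)\mathcal M)$. These expressions define $\operatorname{Det}$, with the sign that makes it non-negative at $Q=0$. The matrix $\mathcal R$ has the same symmetry as $\mathcal M$, so the definition applies to it up to an irrelevant sign. $\square$

*Proof of Lemma 3.6.* The formula is invariant under scaling $X,X'$ and under multiplying $X'$ by a phase. So we take $0\le\varrho<1$ and Gaussian weight $e^{-\langle X,X\rangle}$, with $\langle X,Y\rangle:=\iota^{-1}\operatorname{Tr}XY^*$. We normalize $\Delta(J)=1$. Put $\nu_0:=1+\beta(N-1)/2$, so that $\dim\mathcal V=N\nu_0$.

Let $\mathcal S$ be the set of unitary matrices in $\mathcal V$, with its invariant probability measure. The eigenvalues of its elements form the circular $\beta$-ensemble. For a partition $\mu$ with at most $N$ parts let

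$$(\nu)_\mu:=\prod_i\prod_{l=0}^{\mu_i-1}\big(\nu-\beta(i-1)/2+l\big).$$

We use the following results of Faraut and Korányi [FK, Chapters VII, XI, XII]. The holomorphic polynomials on $\mathcal V$ split into irreducible, pairwise inequivalent spaces $\mathcal P_\mu$ of degree $|\mu|$. Their reproducing kernels $K_\mu$ with respect to the Gaussian weight satisfy

$$e^{\langle X,Y\rangle}=\sum_\mu K_\mu(X,Y),\qquad\Delta(J-X)^{-\nu}=\sum_\mu(\nu)_\mu K_\mu(X,J)\quad(\|X\|<1).$$

For $\varphi\in\mathcal P_\mu$ and $s\ge0$, the Gindikin gamma integral gives

$$\mathbf E\,|\Delta(X)|^{2s}|\varphi(X)|^2=(\nu_0+s)_\mu\,\mathbf E|\Delta(X)|^{2s}\int_{\mathcal S}|\varphi|^2 .$$

The joint density of $(X,X')$ is proportional to

$$\exp\Big(-\frac{\langle X,X\rangle+\langle X',X'\rangle-2\varrho\Re\langle X,X'\rangle}{1-\varrho^2}\Big).$$

We rescale both matrices by $\sqrt{1-\varrho^2}$ and expand $|e^{\varrho\langle X,X'\rangle}|^2$. By Schur orthogonality and the formulas above,

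$$\begin{aligned}\frac{\mathbf E|\Delta(X)\Delta(X')|^{2s}}{(\mathbf E|\Delta(X)|^{2s})^2}&=(1-\varrho^2)^{N(\nu_0+2s)}\sum_\mu\varrho^{2|\mu|}\frac{(\nu_0+s)_\mu^2}{(\nu_0)_\mu^2}\dim\mathcal P_\mu\\&=(1-\varrho^2)^{N(\nu_0+2s)}\,\mathbf E\prod_j|1-\varrho e^{\mathrm i\phi_j}|^{-2(\nu_0+s)}.\end{aligned}$$

The second line uses $K_\mu(J,J)=\dim\mathcal P_\mu/(\nu_0)_\mu$, which follows by integrating $K_\mu(X,X)$ over $\mathcal S$.

Now substitute $e^{\mathrm i\phi}\to(e^{\mathrm i\phi}+\varrho)/(1+\varrho e^{\mathrm i\phi})$. This multiplies the circular ensemble by $\prod_j\big((1-\varrho^2)/|1+\varrho e^{\mathrm i\phi_j}|^2\big)^{\nu_0}$. We obtain

$$\frac{\mathbf E|\Delta(X)\Delta(X')|^{2s}}{(\mathbf E|\Delta(X)|^{2s})^2}=\mathbf E\prod_j|1+\varrho e^{\mathrm i\phi_j}|^{2s}.$$

Comparing the coefficients of $s^2$ and using rotation invariance gives (3.23). $\square$

The last identity is an instance of the known representations of ${}_2F_1$ of matrix argument. For $N=1$, formula (3.23) is the dilogarithm familiar from the study of random zeros [SZ].

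## Appendix B. Lists of explicit formulas

### B.1. Normalizing factors

Apart from constants and the exponentials containing $z_0$, the factors in the proof of Proposition 3.2 are asymptotically as follows. In each row the product is one.

| $\beta$ | prefactor in (3.4) | $\mathcal N_B$ | $\mathcal N_F$ |
|---|---|---|---|
| 1 | $(\pi e/n)^{mn}n^{m/2}$ | $\pi^{-mn}n^{m^2-m}\delta^{-m}$ | $(n/e)^{mn}n^{-m^2-m/2}q^{2m}$ |
| 2 | $(\pi e/n)^{mn}n^{m/2}$ | $\pi^{-mn}n^{(m^2-m)/2}$ | $(n/e)^{mn}n^{-m^2/2}$ |
| 4 | $(\pi e/n)^{mn}n^{m/2}q^{2m}$ | $\pi^{-mn}n^{m^2-m}$ | $(n/e)^{mn}n^{-m^2+m/2}q^{-2m}$ |

### B.2. Form factors of the circular ensembles

The following formulas are classical; see [H]. We have $S_{2,N}(l)=l\wedge N$ and

$$S_{1,N}(l)=\begin{cases}2l-l\sum_{j=1}^l\frac1{j+(N-1)/2},&l\le N,\\[3pt]2N-l\sum_{j=1}^N\frac1{j+l-(N+1)/2},&l\ge N,\end{cases}\qquad S_{4,N}(l)=\begin{cases}\frac l2+\frac l4\sum_{j=1}^l\frac1{N+1/2-j},&l\le2N,\\[3pt]N,&l\ge2N.\end{cases}$$

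For $\tau\ne1$ and $l=\lceil N\tau\rceil$ they give $S_{\beta,N}(l)/N\to S_\beta(\tau)$. They also give the integrable bound

$$S_{\beta,N}(l)\le C\,(l\wedge N)\Big(1+\log^+\frac2{|1-\tau|}\Big)$$

used in Section 3.6.
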